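\documentclass[10pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Vol}{\textup{Vol}}
\newcommand{\Cont}{\mathcal{C}}

\begin{document}

\title{Counting lattice points and coordinate sections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $D\subseteq\R^n$ be any bounded measurable set. We estimate the number of points of an arbitrary lattice in $D$ in terms of the connected components of the axis-parallel sections of $D$ and of its complement, with constants that do not depend on $n$. This removes o-minimality from the counting theorem of Barroero and Widmer and makes its constant explicit. For semialgebraic sets we determine the best constants in that theorem, as functions of the dimension and of the number and the degree of the polynomials, up to a factor $e^{O(n)}$. The method also gives a boxing inequality in every codimension.
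\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\Lambda\subseteq\R^n$ be a lattice of full rank, and let $D\subseteq\R^n$ be bounded and Lebesgue measurable. Many counting problems in number theory come down to an upper bound for
$$
E(D,\Lambda)=\left||D\cap\Lambda|-\frac{\Vol(D)}{\det\Lambda}\right|
$$
that stays uniform when both $D$ and $\Lambda$ vary.

For $I\subseteq\{1,\ldots,n\}$ let $\pi_I:\R^n\to\R^I$ be the coordinate projection. Let $V_j(D)$ be the sum of the outer Lebesgue measures of the sets $\pi_I(D)$ with $|I|=j$, and put $V_0(D)=1$. Davenport \cite{Dav51} proved that $E(D,\Z^n)\leq\sum_{j<n}h^{n-j}V_j(D)$, provided $D$ is compact and every axis-parallel line meets $D$, and each coordinate projection of $D$, in at most $h$ intervals. Barroero and Widmer \cite[Theorem 1.3]{BW} obtained the following counterpart for arbitrary lattices. Here $\lambda_1\leq\cdots\leq\lambda_n$ are the successive minima of $\Lambda$ for the Euclidean norm.

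\begin{theorem}[Barroero, Widmer]\label{thmBW}
Let $Z\subseteq\R^{m+n}$ be definable in an o-minimal structure containing the semialgebraic sets, and assume that all fibers $Z_T=\{x\in\R^n:(T,x)\in Z\}$ are bounded. Then there is a constant $c_Z$ such that for all $T$ and all $\Lambda$
$$
E(Z_T,\Lambda)\leq c_Z\sum_{j=0}^{n-1}\frac{V_j(Z_T)}{\lambda_1\cdots\lambda_j}.
$$
\end{theorem}

Unlike the estimates based on Lipschitz parameterizations of the boundary \cite{MV,Wid}, this applies directly to sets with long cusps. However, no value is given for $c_Z$. The size of this constant is the subject of Zwetsloot's thesis \cite{Zw}. More recently, Harrison-Migochi and McCulloch \cite{HM} showed that in a sharply o-minimal structure $c_Z$ is bounded by a polynomial in the degree of $Z$. The polynomial depends on the format of $Z$, and is effective but not specified. The proofs in \cite{BW} and \cite{HM} map $\Lambda$ to $\Z^n$, apply Davenport's theorem, and then use definable choice to compare oblique projections with coordinate projections. So they need tameness in all directions, and for several auxiliary sets.

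This leaves two questions. Which property of the set is really needed, and how large is the constant? Davenport's conditions do not answer the first one. Indeed, let $\Lambda$ be a rotated copy of $\Z^2$ with no two points on an axis-parallel line, and remove from $[0,T]^2$ a tiny open disc around each interior lattice point. The resulting set $D$ is compact and connected, and satisfies Davenport's conditions with $h=2$. But $V_1(D)=2T$, while $E(D,\Lambda)\sim T^2$. Thus one also has to count holes. We will show that nothing more is required.

By a \emph{flat} of codimension $j$ we always mean a set $L=\pi_I^{-1}(y)$ with $|I|=j\leq n-1$. We write $b(A)$ for the number, possibly infinite, of bounded connected components of a set $A$.

\begin{definition}\label{defW}
For $D\subseteq\R^n$ and a flat $L$ put $b(D;L)=b(L\cap D)+b(L\setminus D)$. For $I\subsetneq\{1,\ldots,n\}$ and $0\leq j\leq n-1$ we define
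$$
W_I(D)=\int_{\R^I}b(D;\pi_I^{-1}(y))\,dy,\qquad W_j(D)=\sum_{|I|=j}W_I(D).
$$
The integral is the upper Lebesgue integral, and $W_\emptyset(D)=b(D;\R^n)$.
\end{definition}

Let $\mu_1\leq\cdots\leq\mu_n$ be the successive minima of $\Lambda$ for the maximum norm, so that $\lambda_i/\sqrt n\leq\mu_i\leq\lambda_i$. Empty products are equal to $1$.

\begin{theorem}\label{maintheorem}
There is an absolute constant $C$ such that for every $n\geq1$, every lattice $\Lambda$ in $\R^n$, and every bounded measurable set $D\subseteq\R^n$,
$$
E(D,\Lambda)\leq\sum_{j=0}^{n-1}C^j\,\frac{W_j(D)}{\mu_1\cdots\mu_j}.
$$
One can take $C=2^{15}$.
\end{theorem}

Apart from the value of $C$, the coefficients cannot be improved. For $\Lambda=\mu_1\Z\times\cdots\times\mu_n\Z$ and $D=[0,T]^j\times\{0\}^{n-j}$ we have $W_i(D)=\binom jiT^i$ for all $i$, and $E(D,\Lambda)\sim T^j/(\mu_1\cdots\mu_j)$ as $T\to\infty$. Hence $C^j$ cannot be replaced by a number less than $1$. We have not tried to optimize $C$, and we do not know whether $C=1$ is possible.

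Let $h_j(D)$ be the supremum of $b(D;L)$ over all flats $L$ of codimension $j$. As $b(D;L)=0$ when $L$ misses $D$, we have $W_j(D)\leq h_j(D)V_j(D)$. This gives an estimate of the same shape as Theorem \ref{thmBW}.

\begin{corollary}\label{corh}
If $D\subseteq\R^n$ is bounded and measurable, and the $h_j(D)$ are finite, then
$$
E(D,\Lambda)\leq\sum_{j=0}^{n-1}(C\sqrt n)^j\,h_j(D)\,\frac{V_j(D)}{\lambda_1\cdots\lambda_j}.
$$
\end{corollary}

If $Z$ is definable then, for each $I$, the sets $\pi_I^{-1}(y)\cap Z_T$ and $\pi_I^{-1}(y)\setminus Z_T$ form definable families with parameter $(T,y)$. So they have a bounded number of components \cite[Corollary 3.13]{BW}, and we recover Theorem \ref{thmBW}. In a sharply o-minimal structure this number is polynomial in the degree \cite[Section 1]{BNZ}, and we recover the bound from \cite{HM} quoted above.

Corollary \ref{corh} also applies to sets that are not definable in any o-minimal structure. For instance, $h_j(D)\leq1$ if $D$ is convex. The same holds if $D$ contains, along with each of its points $x$, all $x'$ with $|x_i'|\leq|x_i|$ for every $i$, because then all nonempty sections by flats are star-shaped. The second class includes the regions
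$$
|x_1\cdots x_{n-1}|\leq\psi(|x_n|),\qquad |x_i|\leq T_i\quad(1\leq i\leq n)
$$
of multiplicative Diophantine approximation, for an arbitrary nonincreasing function $\psi$.

We turn to the second question. We say that a set is of \emph{type} $(s,d)$ if it is a boolean combination of sets $\{P_i>0\}$ and $\{P_i=0\}$, where $P_1,\ldots,P_s$ are real polynomials of degree at most $d$. Consider the estimate
\begin{equation}\label{generic}
E(D,\Lambda)\leq\sum_{j=0}^{n-1}c_j\,\frac{V_j(D)}{\lambda_1\cdots\lambda_j}\qquad\text{for all bounded $D\subseteq\R^n$ of type $(s,d)$}.
\end{equation}
The next theorem determines the best value of each $c_j$, simultaneously in $n$, $j$, $s$ and $d$, up to a factor $e^{O(n)}$. We read $j^{j/2}$ as $1$ if $j=0$.

\begin{theorem}\label{thmsemialg}
Let $s,d\geq2$, and put $M_j=\binom{s+n-j}{s}d^{\,n-j}$ for $0\leq j\leq n-1$.
\begin{enumerate}[(i)]
\item The estimate \eqref{generic} holds for all lattices with $c_j=2^{16n}j^{j/2}M_j$.
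\item If \eqref{generic} holds for all lattices, then $c_j\geq24^{-n}j^{j/2}M_j$ for every $j$.
\item If \eqref{generic} holds for one lattice, then $c_j\geq24^{-n}M_j$ for every $j$.
\end{enumerate}
\end{theorem}

In particular, for fixed $n$ and for every single lattice, the true order of $c_j$ is $(sd)^{n-j}$.

At the price of a worse dependence on $n$, the denominators can be enlarged as well. In Theorem \ref{thmBW} all $j$-dimensional projections are divided by the $j$ smallest minima. In fact this is needed for only one of them.

\begin{corollary}\label{coraniso}
For every lattice $\Lambda$ in $\R^n$ there is a permutation $\sigma$ of $\{1,\ldots,n\}$ such that for all bounded measurable $D\subseteq\R^n$
$$
E(D,\Lambda)\leq\sum_{I\subsetneq\{1,\ldots,n\}}(2^{n-1}C)^{|I|}\,\frac{W_I(D)}{\prod_{i\in I}\lambda_{\sigma(i)}}.
$$
\end{corollary}

This follows from Theorem \ref{maintheorem} by rescaling the coordinates, a device that can also be applied to Theorem \ref{thmBW}.

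The main step in \cite{BW} is the inequality \cite[Proposition 6.1]{BW}, which bounds the volume of every $j$-dimensional orthogonal projection of $Z_T$ by a multiple of $V_j(Z_T)$. Our proof does not use it, but yields a stronger statement. Let $\Cont^j(D)$ be the infimum of $\sum_\nu\ell_\nu^j$ over all coverings of $D$ by finitely many closed axis-parallel cubes, of side lengths $\ell_\nu$. Define $W_j^+(D)\leq W_j(D)$ as in Definition \ref{defW}, but with $b(L\cap D)$ in place of $b(D;L)$.

\begin{theorem}\label{thmboxing}
Let $1\leq j\leq n-1$, and let $D\subseteq\R^n$ be a bounded set for which $W_0^+(D),\ldots,W_{j-1}^+(D)$ are finite. Then
$$
\Cont^j(D)\leq6\cdot16^j\,W_j^+(D).
$$
Consequently, the orthogonal projection of the closure of $D$ to any $j$-dimensional subspace has volume at most $6\cdot16^j\binom nj^{1/2}W_j^+(D)$.
\end{theorem}

Since $V_j(D)\leq\binom nj\Cont^j(D)$, it follows that $V_j(Z_T)$ and $\Cont^j(Z_T)$ have the same order of magnitude in every definable family with bounded fibers. Some finiteness assumption is necessary: the square of the middle-thirds Cantor set has $W_1^+=0$, and its projection to the diagonal is an interval. For $j=n-1$, Theorem \ref{thmboxing} is a form of Gustin's boxing inequality \cite{Gus}.

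The quantities $W_j$ are modeled on Vitushkin's variations, in which the number of components is averaged over affine subspaces of all directions \cite{Vit,YC}. Vitushkin used them to bound the number of cubes of one given size that are needed to cover a set. A short argument for bounds of this kind, presented by Friedland and Yomdin \cite{FY}, looks in each cube of a grid at a face of least dimension that meets the set. Schmidt and Zannier \cite{SZ} counted cubes of one size to estimate the number of points of $\Z^n$ in domains with algebraic boundary. Our additional tool is a comparison between boxes of different sizes, whose cost depends on the codimension $j$ but not on $n$.

Here is an outline. Section \ref{geomnumbers} contains what we need about lattices. In Section \ref{boxes} we relate the components of the sections of a set to the way it meets the faces of random boxes. In Section \ref{geomineq} we prove the central Proposition \ref{stopping}, and deduce Theorem \ref{thmboxing}. The idea is as follows. At scales between $\mu_j$ and $\mu_{j+1}$ the lattice looks $j$-dimensional. Around a point of $D$, or of its complement, we let a random box grow, and at these scales we ask whether the set is likely to meet a face of codimension $j$. When the answer first becomes negative, at scale $r$ say, the cube of radius $r$ contributes about $r^j$ to $W_j(D)$. This pays for all lattice points in that cube. As in the usual proof of Gustin's inequality, a covering lemma then adds up the local estimates. Theorem \ref{maintheorem} and Corollary \ref{coraniso} are proved in Section \ref{proofmain}, and Theorem \ref{thmsemialg} in Section \ref{proofsemialg}.

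\section{Geometry of numbers}\label{geomnumbers}

We write $\|\cdot\|$ for the maximum norm, $Q(x,r)=\{z\in\R^n:\|z-x\|\leq r\}$, and $D^c=\R^n\setminus D$. A \emph{power of two} is a number $2^k$ with $k\in\Z$.

Given a norm on $\R^n$, put $U_0=\{0\}$, choose a shortest vector $u_k$ in $\Lambda\setminus U_{k-1}$, and put $U_k=U_{k-1}+\R u_k$, for $k=1,\ldots,n$. Then the norm of $u_k$ is the $k$-th successive minimum. Moreover, $\Lambda$ has a basis $v_1,\ldots,v_n$ such that $v_1,\ldots,v_k$ span $U_k$ for every $k$; see \cite[Chapters I and VIII]{Cas}. In the first two lemmas we use this for the maximum norm.

Let $\rho_i$ be the power of two with
\begin{equation}\label{defrho}
\mu_i/8\leq\rho_i<\mu_i/4.
\end{equation}
Then $\rho_1\leq\cdots\leq\rho_n$. The following lemma and its proof are a variant of a result of Henk \cite{Henk}.

\begin{lemma}\label{lemcube}
If $r$ is a power of two, then a cube $Q(x,2r)$ contains at most $\prod_{i=1}^n\max\{1,r/\rho_i\}$ points of any translate of $\Lambda$.
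\end{lemma}

\begin{proof}
The numbers $q_i=\max\{1,r/\rho_i\}$ are integers, and $q_{i+1}$ divides $q_i$. Let $\Lambda'$ be the sublattice with basis $q_1v_1,\ldots,q_nv_n$. A nonzero $v\in\Lambda'$ has the form $\sum_{i\leq k}m_iq_iv_i$ with integers $m_i$ and $m_k\neq0$. Then $v/q_k\in\Lambda\setminus U_{k-1}$, and so
$$
\|v\|\geq q_k\mu_k\geq r\mu_k/\rho_k>4r.
$$
Hence distinct points of $Q(x,2r)$ are incongruent modulo $\Lambda'$. As $\Lambda'$ has index $q_1\cdots q_n$, the lemma follows.
\end{proof}

Next we eliminate the volume from the problem.

\begin{lemma}\label{lemtranslate}
Let $D$ be bounded and measurable, and let $\alpha\in\R$. Suppose that
$$
|\{x\in D\cap(\Lambda+g):x+f\notin D\}|\leq\alpha
$$
for all $f,g\in\R^n$ with $\|f\|\leq n\mu_n/2$. Then $E(D,\Lambda)\leq\alpha$.
\end{lemma}

\begin{proof}
Put $N(g)=|D\cap(\Lambda+g)|$. The hypothesis gives $N(g)-N(g+f)\leq\alpha$ whenever $\|f\|\leq n\mu_n/2$. Every vector is congruent modulo $\Lambda$ to some $\sum t_iu_i$ with $|t_i|\leq1/2$, and hence to such an $f$. Since $N$ is $\Lambda$-periodic, any two of its values differ by at most $\alpha$. Finally, the mean value of $N$ on $\R^n/\Lambda$ is $\Vol(D)/\det\Lambda$.
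\end{proof}

The last lemma of this section is needed only for Corollary \ref{coraniso}. It is essentially the construction of large boxes without nonzero lattice points due to Siegel and Davenport \cite{Dav37}.

\begin{lemma}\label{lememptybox}
After a suitable renumbering of the coordinates, the only $x\in\Lambda$ with $|x_i|<2^{1-n}\lambda_i$ for $i=1,\ldots,n$ is $x=0$.
\end{lemma}

\begin{proof}
Here we take the spaces $U_k$ for the Euclidean norm. We arrange, by downward induction on $k$, that
\begin{equation}\label{flag}
\sum_{i=1}^n|x_i|\leq2^{n-k}\sum_{i=1}^k|x_i|\qquad\text{for all }x\in U_k.
\end{equation}
For $k=n$ there is nothing to do. Suppose \eqref{flag} holds for the indices $k,\ldots,n$, where $k\geq2$. On $U_{k-1}$ the functions $x_1,\ldots,x_k$ satisfy a nontrivial linear relation. Renumber them so that the coefficient of $x_k$ has the largest modulus. This does not affect the inequalities already obtained. Now $|x_k|\leq\sum_{i<k}|x_i|$ on $U_{k-1}$, and \eqref{flag} follows for $k-1$.

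Suppose $x\in\Lambda$ is nonzero and $|x_i|<2^{1-n}\lambda_i$ for all $i$. Choose $k$ with $x\in U_k\setminus U_{k-1}$. Then \eqref{flag} gives $\lambda_k\leq\sum_{i=1}^n|x_i|<k2^{1-k}\lambda_k\leq\lambda_k$, a contradiction.
\end{proof}

\section{Boxes and connected components}\label{boxes}

In this section $A$ is an arbitrary subset of $\R^n$. A \emph{box} is a set $B=\prod_{i=1}^n[a_i,b_i]$ with $a_i<b_i$. For $0\leq j\leq n$ let $B^{(j)}$ be the set of $z\in B$ such that $z_i\in\{a_i,b_i\}$ for at least $j$ indices $i$. This is the union of the faces of codimension $j$. Thus $B^{(0)}=B$, and $B^{(n)}$ is the set of vertices. If $B'=\prod_{i=1}^n[a_i',b_i']$ is a second box, we call a flat $\pi_I^{-1}(y)$ \emph{adapted} to $(B,B')$ if $y_i\in\{a_i,b_i,a_i',b_i'\}$ for all $i\in I$.

For $B=B'$ the next lemma is the observation from \cite{FY} mentioned in the introduction.

\begin{lemma}\label{exchange}
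Let $B\subseteq B'$ be boxes, and let $0\leq j\leq n-1$. Suppose $A$ meets $B^{(j)}$ but not $(B')^{(j+1)}$. Then there is a flat $L$ of codimension $j$, adapted to $(B,B')$, such that some connected component of $L\cap A$ is contained in $B'$.
\end{lemma}

\begin{proof}
As $A$ meets $B^{(j)}$, some adapted flat of codimension $j$ meets $A\cap B'$. Among all such flats choose $L=\pi_I^{-1}(y)$ so that the number of $i\in I$ with $y_i\in\{a_i',b_i'\}$ is maximal.

Suppose there are $z\in L\cap A\cap B'$ and $k\notin I$ with $z_k\in\{a_k',b_k'\}$. Since $z\notin(B')^{(j+1)}$, there is an $i\in I$ with $z_i\notin\{a_i',b_i'\}$. The flat through $z$ with index set $(I\setminus\{i\})\cup\{k\}$ is adapted and meets $A\cap B'$, and it contradicts the maximality.

Therefore $L\cap A\cap B'$ lies in the interior of $L\cap B'$ relative to $L$. So it is a nonempty open and closed subset of $L\cap A$, and contains a connected component of $L\cap A$.
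\end{proof}

We will apply this to random boxes. Since $A$ is arbitrary, we take their vertices from a fine grid, so that all probability spaces are finite. Fix a power of two $\delta$ and a point $\theta\in\R^n$, and put $G_i=\theta_i+\delta\Z$. A \emph{grid flat} is a flat $\pi_I^{-1}(y)$ with $y_i\in G_i$ for all $i\in I$. Let $\mathcal G_j$ be the set of grid flats of codimension $j$. For a cube $Q$ we put
\begin{align*}
w_j(A,Q)&=\delta^j\,|\{L\in\mathcal G_j:\text{some component of $L\cap A$ is contained in $Q$}\}|,\\
w_j(A)&=\delta^j\sum_{L\in\mathcal G_j}b(L\cap A).
\end{align*}
If the cubes $Q_\nu$ are pairwise disjoint, then a component lies in at most one of them. Hence
\begin{equation}\label{additive}
\sum_\nu w_j(A,Q_\nu)\leq w_j(A).
\end{equation}
The grid is removed at the end by averaging over $\theta$.

\begin{lemma}\label{average}
Let $D\subseteq\R^n$, $k\leq n-1$, $\alpha\in\R$, and $c_0,\ldots,c_k>0$. If
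$$
\alpha\leq\sum_{j=0}^kc_j\bigl(w_j(D)+w_j(D^c)\bigr)
$$
for one $\delta$ and all $\theta$, then $\alpha\leq\sum_{j=0}^kc_jW_j(D)$. The same holds if we omit $w_j(D^c)$ and replace $W_j$ by $W_j^+$.
\end{lemma}

\begin{proof}
For each $I$ with $|I|\leq k$ let $F_I:\R^I\to[0,\infty]$ be a measurable majorant of $y\mapsto b(D;\pi_I^{-1}(y))$. Then for all $\theta$
$$
\alpha\leq\sum_{|I|\leq k}c_{|I|}\,\delta^{|I|}\sum_{m\in\Z^I}F_I(\pi_I(\theta)+\delta m).
$$
The mean value of the right-hand side over $\theta\in[0,\delta)^n$ is $\sum_Ic_{|I|}\int F_I$. Now take the infimum over the $F_I$. The second statement is proved in the same way.
\end{proof}

We call $r$ a \emph{scale} if $r$ is a power of two and $r\geq2\delta$. For $x\in\R^n$ and a scale $r$, each of the sets
$$
G_i\cap[x_i-r,x_i-r/2),\qquad G_i\cap(x_i+r/2,x_i+r]
$$
has exactly $r/(2\delta)$ elements. Choose $a_i$ from the first and $b_i$ from the second, with all $2n$ choices uniform and independent, and put $B(x,r)=\prod_i[a_i,b_i]$. This random box lies in $Q(x,r)$, and contains $Q(x,r/2)$ in its interior. A given element of $G_i$ belongs to $\{a_i,b_i\}$ with probability at most $2\delta/r$.

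\begin{definition}
For $0\leq j\leq n$ let $p_j(A,x,r)$ be the probability that $A$ meets $B(x,r)^{(j)}$.
\end{definition}

When $A$ and $x$ are fixed we write $p_j(r)$. Note that $p_0(r)\geq\cdots\geq p_n(r)$, and that $p_0(r)=1$ if $x\in A$.

\begin{lemma}\label{twoscales}
Let $0\leq j\leq n-1$, and let $r$ be a scale. Then
\begin{equation}\label{samescale}
w_j(A,Q(x,r))\geq(r/2)^j\bigl(p_j(r)-p_{j+1}(r)\bigr).
\end{equation}
If $r/2$ is also a scale, then
\begin{equation}\label{nextscale}
w_j(A,Q(x,r))\geq(r/4)^j\,p_j(r/2)\bigl(1-p_j(r)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal L\subseteq\mathcal G_j$ be the set of flats counted by $w_j(A,Q(x,r))$.

First take $B=B'=B(x,r)$. The hypothesis of Lemma \ref{exchange} holds with probability $p_j(r)-p_{j+1}(r)$, and when it holds some $L\in\mathcal L$ is adapted to $(B,B')$. A given flat of codimension $j$ is adapted with probability at most $(2\delta/r)^j$. Hence $p_j(r)-p_{j+1}(r)\leq(2\delta/r)^j|\mathcal L|$, which is \eqref{samescale}.

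Now let $B=B(x,r/2)$ and $B'=B(x,r)$ be independent. Then $B\subseteq B'$, and the hypothesis of Lemma \ref{exchange} holds with probability
$$
p_j(r/2)\bigl(1-p_{j+1}(r)\bigr)\geq p_j(r/2)\bigl(1-p_j(r)\bigr).
$$
The numbers $a_i,b_i,a_i',b_i'$ are drawn from four disjoint sets, each with at least $r/(4\delta)$ elements. So a given element of $G_i$ is one of them with probability at most $4\delta/r$. Different coordinates are independent, and thus a given flat of codimension $j$ is adapted with probability at most $(4\delta/r)^j$. This gives \eqref{nextscale} as before.
\end{proof}

We also need an estimate for places where a set and its complement are both thick.

\begin{lemma}\label{lemmixed}
Let $D$ be bounded, and let $R$ be a scale. Let $X$ be a finite set such that the cubes $Q(x,2R)$, $x\in X$, are pairwise disjoint. Suppose that for each $x\in X$ there is an $x'\in Q(x,R)$ with $p_n(D,x,R)>1/2$ and $p_n(D^c,x',R)>1/2$. Then
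$$
|X|\leq8\,(4/R)^{n-1}\bigl(w_{n-1}(D)+w_{n-1}(D^c)\bigr).
$$
\end{lemma}

\begin{proof}
Call a pair $(x,L)\in X\times\mathcal G_{n-1}$ \emph{mixed} if the segment $L\cap Q(x,2R)$ meets both $D$ and $D^c$. We count the mixed pairs in two ways.

Fix $x\in X$, and let $B=B(x,R)$ and $B'=B(x',R)$ be independent. Both boxes lie in $Q(x,2R)$. With probability greater than $1/4$ there are a vertex $z\in D$ of $B$ and a vertex $z'\in D^c$ of $B'$. In that case change $z$ into $z'$ one coordinate at a time. All intermediate points lie in $Q(x,2R)$, and at some step we pass from $D$ to $D^c$. The line $L$ along which this step is taken is adapted to $(B,B')$, and $(x,L)$ is mixed. A given line is adapted with probability at most $(4\delta/R)^{n-1}$. So $x$ belongs to at least $\frac14(R/(4\delta))^{n-1}$ mixed pairs.

Now fix a line $L$ that belongs to a mixed pair, and suppose $\beta=b(D;L)$ is finite. As $L\cap D$ is bounded and nonempty, $\beta\geq1$. The components of $L\cap D$ and of $L\setminus D$ partition $L$ into at most $\beta+2$ intervals, some of which may be points. Hence $L\cap D$ has at most $\beta+1\leq2\beta$ boundary points in $L$. For each mixed pair $(x,L)$ the segment $L\cap Q(x,2R)$ contains such a point, and these segments are disjoint. So $L$ belongs to at most $2b(D;L)$ mixed pairs.

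Comparing the two counts gives $\frac14(R/(4\delta))^{n-1}|X|\leq2\sum_{L\in\mathcal G_{n-1}}b(D;L)$, as required.
\end{proof}

\section{A geometric inequality}\label{geomineq}

We keep the grid of Section \ref{boxes}. The point of the following proposition is that we may prescribe which codimension is used at which scale.

\begin{proposition}\label{stopping}
Let $1\leq k\leq n$, and let $r_0\leq r_1\leq\cdots\leq r_k$ be scales. Let $x\in A$, and suppose $p_k(A,x,r_k)\leq1/2$. Then there are $j\in\{0,\ldots,k-1\}$ and a scale $r$ with $r_j\leq r\leq r_{j+1}$ such that
\begin{equation}\label{charged}
(r/4)^j\leq6\,w_j(A,Q(x,r)).
\end{equation}
\end{proposition}

\begin{proof}
List in lexicographic order all pairs $(j,r)$, where $0\leq j\leq k-1$ and $r$ is a scale in $[r_j,r_{j+1}]$, and append the pair $(k,r_k)$. Put $\tau_j=\frac12+2^{-j-1}$, and call $(j,r)$ \emph{full} if $p_j(r)\geq\tau_j$. Since $x\in A$, all pairs with $j=0$ are full. By hypothesis the last pair is not. So some full pair is immediately followed by one that is not full. There are two cases.

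Suppose the two pairs are $(j,r/2)$ and $(j,r)$. Then $j\geq1$, so $1/2<\tau_j\leq3/4$, and \eqref{nextscale} gives
$$
w_j(A,Q(x,r))\geq(r/4)^j\tau_j(1-\tau_j)\geq\tfrac3{16}(r/4)^j.
$$
Otherwise the two pairs are $(j,r)$ and $(j+1,r)$ with $r=r_{j+1}$, and \eqref{samescale} gives
$$
w_j(A,Q(x,r))\geq(r/2)^j(\tau_j-\tau_{j+1})=\tfrac14(r/4)^j.
$$
In both cases \eqref{charged} follows.
\end{proof}

We combine this with a simple form of Vitali's covering lemma.

\begin{lemma}\label{vitali}
Let $P\subseteq\R^n$ be bounded, and let $r:P\to(0,\infty)$ take finitely many values. Then there is a finite set $X\subseteq P$ such that the cubes $Q(x,r(x))$, $x\in X$, are pairwise disjoint, and the cubes $Q(x,2r(x))$, $x\in X$, cover $P$.
\end{lemma}

\begin{proof}
As long as possible, choose a cube $Q(x,r(x))$ of largest radius among those disjoint from all cubes chosen before. The process ends because $P$ is bounded. For $z\in P$ let $Q(x,r(x))$ be the first chosen cube that meets $Q(z,r(z))$. Then $r(z)\leq r(x)$, and so $\|z-x\|\leq2r(x)$.
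\end{proof}

\begin{proof}[Proof of Theorem \ref{thmboxing}]
Fix $\delta$ and $\theta$. Put $r_0=\cdots=r_j=2\delta$, and let $r_{j+1}$ be a scale so large that $D\subseteq Q(x,r_{j+1}/2)$ for all $x\in D$. Then $D$ lies in the interior of $B(x,r_{j+1})$, and so $p_{j+1}(D,x,r_{j+1})=0$. Proposition \ref{stopping}, with $k=j+1$, assigns to each $x\in D$ an index $i=i(x)\leq j$ and a scale $r=r(x)\leq r_{j+1}$ with $(r/4)^i\leq6w_i(D,Q(x,r))$. Moreover, $r=2\delta$ if $i<j$. The cube $Q(x,2r)$ has side length $4r$, and in all cases
$$
(4r)^j\leq6\cdot16^i(8\delta)^{j-i}\,w_i(D,Q(x,r)).
$$
We apply Lemma \ref{vitali} to each of the sets $\{x\in D:i(x)=i\}$, and use \eqref{additive}. This yields
$$
\Cont^j(D)\leq6\sum_{i=0}^j16^i(8\delta)^{j-i}\,w_i(D).
$$
As $\theta$ was arbitrary, Lemma \ref{average} allows us to replace $w_i(D)$ by $W_i^+(D)$. Letting $\delta\to0$ proves the first assertion.

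For the second, form an $n\times j$ matrix from an orthonormal basis of the subspace, and let $\Delta_I$, $|I|=j$, be its maximal minors. The projection of a cube of side length $\ell$ is a zonotope of volume $\ell^j\sum_I|\Delta_I|$. By the Cauchy--Binet formula $\sum_I\Delta_I^2=1$, so this volume is at most $\binom nj^{1/2}\ell^j$. It remains to note that finitely many closed cubes that cover $D$ also cover its closure.
\end{proof}

\section{Proof of Theorem \ref{maintheorem}}\label{proofmain}

We may assume that all $W_j(D)$ are finite. If $n=1$, then $D$ is a disjoint union of at most $W_0(D)$ intervals and points, and each of them contributes at most $1$ to the error. So let $n\geq2$.

Recall the numbers $\rho_i$ from \eqref{defrho}. Put $\delta=\rho_1/2$, fix any $\theta$, and let $R$ be the power of two with $4n\rho_n\leq R<8n\rho_n$. Note that $n\mu_n/2\leq R$. We use the scales
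\begin{equation}\label{scales}
(r_0,r_1,\ldots,r_{n-1},r_n)=(\rho_1,\rho_1,\rho_2,\ldots,\rho_{n-1},R),
\end{equation}
that is, $r_i=\rho_i$ for $1\leq i\leq n-1$. We first count the lattice points near which a set is thin at scale $R$.

\begin{lemma}\label{lemthin}
Let $A\subseteq\R^n$, and let $P$ be a finite subset of $A$ contained in a translate of $\Lambda$. Suppose $p_n(A,x,R)\leq1/2$ for all $x\in P$. Then
$$
|P|\leq\sum_{j=0}^{n-1}\gamma_j\,\frac{w_j(A)}{\mu_1\cdots\mu_j},
$$
where $\gamma_0=1$, $\gamma_j=6\cdot32^j$ for $1\leq j\leq n-2$, and $\gamma_{n-1}=48n\cdot32^{n-1}$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{stopping} with $k=n$ and the scales \eqref{scales}. For each $x\in P$ we get an index $j=j(x)$ and a scale $r=r(x)\in[r_j,r_{j+1}]$ that satisfy \eqref{charged}. We claim that
\begin{equation}\label{local}
|P\cap Q(x,2r)|\leq\gamma_j\,\frac{w_j(A,Q(x,r))}{\mu_1\cdots\mu_j}.
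\end{equation}
If $j=0$ then $r=\rho_1$, and the left-hand side is at most $1$ by Lemma \ref{lemcube}. Also $w_0(A,Q(x,r))$ is a positive integer, so \eqref{local} holds. If $1\leq j\leq n-2$ then $\rho_j\leq r\leq\rho_{j+1}$, and Lemma \ref{lemcube} and \eqref{defrho} give
$$
|P\cap Q(x,2r)|\leq\frac{r^j}{\rho_1\cdots\rho_j}\leq\frac{32^j(r/4)^j}{\mu_1\cdots\mu_j}.
$$
If $j=n-1$ the same bound holds with the additional factor $\max\{1,r/\rho_n\}\leq8n$. In these two cases \eqref{local} follows from \eqref{charged}.

Now apply Lemma \ref{vitali} to each of the sets $\{x\in P:j(x)=j\}$, sum \eqref{local} over the selected points, and use \eqref{additive}.
\end{proof}

Let $f,g\in\R^n$ with $\|f\|\leq n\mu_n/2$. In view of Lemma \ref{lemtranslate} we have to bound the cardinality of the finite set
$$
S=\{x\in D\cap(\Lambda+g):x+f\in D^c\}.
$$
We write $S=S_1\cup S_2\cup S_3$, where
\begin{align*}
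S_1&=\{x\in S:p_n(D,x,R)\leq1/2\},\\
S_2&=\{x\in S:p_n(D^c,x+f,R)\leq1/2\},
\end{align*}
and $S_3=S\setminus(S_1\cup S_2)$. We abbreviate $\omega_j=w_j(D)+w_j(D^c)$. Lemma \ref{lemthin}, applied with $(A,P)=(D,S_1)$ and with $(A,P)=(D^c,S_2+f)$, gives
\begin{equation}\label{S12}
|S_1|+|S_2|\leq\sum_{j=0}^{n-1}\gamma_j\,\frac{\omega_j}{\mu_1\cdots\mu_j}.
\end{equation}

To treat $S_3$ we use Lemma \ref{vitali} with the constant radius $2R$. We obtain $X\subseteq S_3$ such that the cubes $Q(x,2R)$, $x\in X$, are disjoint and the cubes $Q(x,4R)$ cover $S_3$. As $\|f\|\leq R$, Lemma \ref{lemmixed} applies with $x'=x+f$, and gives $|X|\leq8(4/R)^{n-1}\omega_{n-1}$. By Lemma \ref{lemcube} each cube $Q(x,4R)$ contains at most
$$
\prod_{i=1}^n\frac{2R}{\rho_i}\leq16n\,\frac{(16R)^{n-1}}{\mu_1\cdots\mu_{n-1}}
$$
points of $S_3$. Therefore
\begin{equation}\label{S3}
|S_3|\leq128n\cdot64^{n-1}\,\frac{\omega_{n-1}}{\mu_1\cdots\mu_{n-1}}.
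\end{equation}

For $j\leq n-2$ we have $\gamma_j\leq2^{15j}$. For $j=n-1\geq1$ we have $n\leq2^j$, and so
$$
\gamma_j+128n\cdot64^j\leq152n\cdot64^j\leq2^{7j+8}\leq2^{15j}.
$$
Adding \eqref{S12} and \eqref{S3} we get, with $C=2^{15}$,
$$
|S|\leq\sum_{j=0}^{n-1}C^j\,\frac{w_j(D)+w_j(D^c)}{\mu_1\cdots\mu_j}.
$$
The set $S$ does not depend on $\theta$. Hence Lemma \ref{average} shows that $|S|\leq\sum_jC^jW_j(D)/(\mu_1\cdots\mu_j)$, and Theorem \ref{maintheorem} follows from Lemma \ref{lemtranslate}. \qed

\begin{proof}[Proof of Corollary \ref{coraniso}]
Number the coordinates as in Lemma \ref{lememptybox}, and put $t_i=2^{1-n}\lambda_i$. Let $\varphi(x)=(x_1/t_1,\ldots,x_n/t_n)$. Then all successive minima of $\varphi(\Lambda)$ for the maximum norm are at least $1$. The map $\varphi$ is a linear automorphism that takes flats to flats, so $W_I(\varphi(D))=W_I(D)/\prod_{i\in I}t_i$. Since $E(D,\Lambda)=E(\varphi(D),\varphi(\Lambda))$, it suffices to apply Theorem \ref{maintheorem} to $\varphi(D)$ and $\varphi(\Lambda)$.
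\end{proof}

\section{Proof of Theorem \ref{thmsemialg}}\label{proofsemialg}

Throughout this section we fix $j$ and put $k=n-j\geq1$, so that $M_j=\binom{s+k}kd^k$. For the upper bound we use the following special case of the main result of \cite{BPR}.

\begin{theorem}[Basu, Pollack, Roy]\label{thmBPR}
Let $P_1,\ldots,P_s$ be real polynomials in $k$ variables of degree at most $d$, and partition $\R^k$ according to the signs (positive, negative or zero) of the $P_i$. The total number of connected components of all the parts is at most
$$
\sum_{i=0}^k\binom si4^i\,d(2d-1)^{k-1}.
$$
\end{theorem}

Let $D$ be of type $(s,d)$, and let $L$ be a flat of codimension $j$. We apply Theorem \ref{thmBPR} to the restrictions of the polynomials to $L\cong\R^k$. Every component of $L\cap D$ or of $L\setminus D$ is a union of components counted there. As $\sum_{i\leq k}\binom si\leq\binom{s+k}k$, we obtain $h_j(D)\leq8^kM_j$. Moreover, $n^j\leq e^nj^j$. Hence
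$$
(C\sqrt n)^jh_j(D)\leq C^j8^ke^{n/2}j^{j/2}M_j\leq2^{16n}j^{j/2}M_j,
$$
and (i) follows from Corollary \ref{corh}.

Both lower bounds come from one construction.

\begin{lemma}\label{lemlower}
Suppose \eqref{generic} holds for the lattice $\Lambda$, and let $u_1,\ldots,u_n\in\Lambda$ be any linearly independent vectors. Let $\Delta_I$, $|I|=j$, be the maximal minors of the matrix with columns $u_1,\ldots,u_j$, where $\Delta_\emptyset=1$. Then
$$
c_j\geq(6e)^{-k}M_j\,\frac{\lambda_1\cdots\lambda_j}{\sum_I|\Delta_I|}.
$$
\end{lemma}

\begin{proof}
Put $q=\lfloor(s-1)/k\rfloor$. Let $m=dq$ if $q\geq1$, and $m=\lfloor d/2\rfloor$ if $q=0$. In the first case $(s+k)/k\leq q+2\leq3q$. In the second case $s\leq k$ and $m\geq d/3$. So in both cases $m\geq d(s+k)/(6k)$. As $\binom{s+k}k\leq(e(s+k)/k)^k$, this gives
\begin{equation}\label{mk}
m^k\geq(6e)^{-k}M_j.
\end{equation}
Let $t_1,\ldots,t_n$ be the coordinates with respect to the basis $u_1,\ldots,u_n$, and consider
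$$
D_T=\Bigl\{\sum_{i=1}^nt_iu_i:\ t_1^2+\cdots+t_j^2\leq T^2,\ \ t_{j+1},\ldots,t_n\in\{1,\ldots,m\}\Bigr\}.
$$
This set is of type $(s,d)$. Indeed, the first condition uses one quadratic polynomial. For the others let $F(t)=(t-1)\cdots(t-m)$. If $q\geq1$, we split each $F(t_i)$, $i>j$, into $q$ factors of degree $d$, which uses $qk\leq s-1$ polynomials. If $q=0$, we use the single polynomial $\sum_{i>j}F(t_i)^2$, of degree at most $d$.

We have $\Vol(D_T)=0$, and $V_i(D_T)=0$ for $i>j$. If $j=0$ then $D_T$ consists of $m^n$ lattice points, so $c_0\geq m^n$, and we are done by \eqref{mk}.

Let $j\geq1$, let $\kappa_j$ be the volume of the Euclidean unit ball in $\R^j$, and let $T\to\infty$ with everything else fixed. Counting the points with $t\in\Z^n$ gives
$$
E(D_T,\Lambda)\geq m^k\kappa_jT^j+O(T^{j-1}).
$$
For $i<j$ we have $V_i(D_T)=O(T^{j-1})$. For $|I|=j$ the set $\pi_I(D_T)$ is a null set if $\Delta_I=0$. Otherwise it lies within bounded distance of $T$ times a fixed ellipsoid of volume $\kappa_j|\Delta_I|$. Thus
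$$
V_j(D_T)\leq\kappa_jT^j\sum_I|\Delta_I|+O(T^{j-1}).
$$
Inserting these estimates in \eqref{generic} we find $m^k\leq c_j\sum_I|\Delta_I|/(\lambda_1\cdots\lambda_j)$, and the lemma follows from \eqref{mk}.
\end{proof}

To prove (iii), take vectors $u_i$ of Euclidean length $\lambda_i$. The Cauchy--Binet formula and Hadamard's inequality give $\sum_I\Delta_I^2\leq(\lambda_1\cdots\lambda_j)^2$, and hence $\sum_I|\Delta_I|\leq2^{n/2}\lambda_1\cdots\lambda_j$. As $6e\sqrt2<24$, Lemma \ref{lemlower} yields (iii). This also proves (ii) for $j=0$.

Finally, let $j\geq1$. There is a lattice $\Gamma\subseteq\R^j$ of determinant $\kappa_j$ without nonzero points in the Euclidean unit ball. For $j=1$ take $\Gamma=2\Z$, and for $j\geq2$ this follows from the Minkowski--Hlawka theorem \cite[Chapter VI]{Cas}. All Euclidean successive minima of $\Lambda=\Gamma\times\Z^k$ are at least $1$. Let $u_1,\ldots,u_j$ be a basis of $\Gamma\times\{0\}$, and complete it by the last $k$ standard basis vectors. Then
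$$
\sum_I|\Delta_I|=\kappa_j\leq(2\pi e/j)^{j/2},
$$
and Lemma \ref{lemlower} gives
$$
c_j\geq(6e)^{-k}(2\pi e)^{-j/2}j^{j/2}M_j\geq24^{-n}j^{j/2}M_j.
$$
This proves (ii), and completes the proof of Theorem \ref{thmsemialg}. \qed

\end{document}
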